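\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Equilibria in Diversity-Seeking Jump Games\\ without Stubborn Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a diversity-seeking jump game, agents of several types occupy the nodes of a graph, and each of them
moves to an empty node whenever this raises the fraction of her neighbors whose type differs from her own.
Narayanan, Sabbagh and Voudouris asked whether such a game has an equilibrium if all agents are free to move,
and, if not, how hard it is to decide existence. We show that an equilibrium may fail to exist and that the
decision problem is NP-complete, even with two types of equal size and a single empty node.
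Our counterexample becomes bipartite after three edges are deleted, whereas two-type games on bipartite graphs
always have an equilibrium. We also settle their question about regular graphs: improving jumps are guaranteed
to converge exactly when there are at most two empty nodes, or there are three empty nodes and two types.
\end{abstract}

\section{Introduction}\label{sec:intro}
A company that hands out desks may want every employee to sit near colleagues from other departments,
and a student who chooses a room may hope that her neighbors come from other countries.
Such preferences are the opposite of those in the classic model of \citet{S69,S71}, where residents relocate
when too few of their neighbors resemble them. Schelling's model has been studied extensively as a strategic
game on a graph \citep{CLM18,EGISV19,EFL19,AEG21}. For these \emph{similarity-seeking} games the basic questions have been
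answered: an equilibrium need not exist, even on a tree \citep{EGISV19}, and it is NP-hard to decide whether one does,
even if every agent is free to move \citep{KBFN24}.

\citet{NSV25} introduced the \emph{diversity-seeking} counterpart, in which an agent's utility is the fraction of her
neighbors who belong to other types, and agents may jump to empty nodes. They proved that equilibrium
existence is NP-complete when some agents are \emph{stubborn}, that is, fixed at prescribed nodes.
Without stubborn agents, they showed that every game on a tree has an equilibrium, and they reported
that they could not construct a game without one on any graph. They asked whether
equilibria always exist when all agents are strategic and, if not, what the complexity of deciding existence is.
They also showed that on regular graphs improving jumps converge if there is one empty node but may cycle if there are four,
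and they asked whether convergence is guaranteed for up to three empty nodes.
To the best of our knowledge, these questions have remained open.

\subsection{Our contribution}
We answer all three questions. The main obstacle to a negative result is that diversity-seeking agents
have many ways to be content: they can split between the two sides of a large cut, or mix evenly so that all nodes look
alike. Small unstable configurations are easy to build when their surroundings are fixed, but without stubborn
agents we must exclude all other arrangements of the surroundings.
We do this with a large complete bipartite subgraph whose degrees are coprime.
Coprimality rules out the evenly mixed assignments, and a counting argument then forces one side of the subgraph to be
filled by a single type. The agents on that side take over the role of stubborn agents.

After defining the model in Section~\ref{sec:model}, we study existence in Section~\ref{sec:existence}.
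We show that two-type games on bipartite graphs, including paths and square grids, always have an equilibrium.
We then give a two-type game on $25$ nodes that has none, although its graph is only three edges away from being bipartite.
In Section~\ref{sec:complexity}, we prove that deciding existence is NP-complete, even if there are two types of equal size
and exactly one node is empty. In Section~\ref{sec:regular}, we determine all pairs $(k,e)$ for which improving jumps
always converge on regular graphs with $k$ types and $e$ empty nodes. Convergence is guaranteed for $e\le 2$,
and for $e=3$ it is guaranteed only if $k=2$.

\subsection{Other related work}
Our reduction follows a plan used by \citet{EGISV19} for similarity-seeking games and by \citet{NSV25} for
diversity-seeking games. The input graph is joined to a set of fixed agents, and a small gadget is added that is unstable
because an agent who jumps along an edge leaves an empty neighbor behind. Both of these reductions rely on
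stubborn agents. \citet{KBFN24} dispensed with them in the similarity-seeking case; \citet{NSV25} note that those techniques
do not directly carry over. In Section~\ref{sec:regular} we start from the potential function that gives an intermediate weight
to edges with an empty endpoint, which appears in the work of \citet{CLM18}, \citet{EGISV19} and \citet{NSV25}.
It suffices for two empty nodes, but for three we need an additional quadratic potential.

Other models of a preference for diversity include swap and jump games with single-peaked utilities \citep{BBLM22,FLMS23},
and variety-seeking games, where an agent counts the distinct types around her \citep{NOTV25}.
The non-existence example of \citet{FLMS23} on a ring uses an agent who prefers fewer neighbors of the other type,
which cannot happen here. For variety-seeking games, \citet{NOTV25} proved that on cubic graphs improving jumps converge
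with two empty nodes and may cycle with three.

\section{The Model}\label{sec:model}
A \emph{$k$-typed game} consists of $n$ agents, partitioned into $k\ge 2$ non-empty \emph{types}, and a connected simple
undirected graph $G=(V,E)$ with $|V|>n$, called the \emph{topology}. There are no stubborn agents.
An \emph{assignment} places the agents on distinct nodes, leaving $e=|V|-n$ nodes \emph{empty}.
Two agents are \emph{neighbors} if their nodes are adjacent.
If an agent has $a$ neighbors of other types and $b$ neighbors of her own type, then her \emph{utility} is
$$
\frac{a}{a+b}.
$$
An agent with no neighbors is \emph{isolated} and has utility $0$.

A \emph{jump} moves one agent to an empty node, and it is \emph{improving} if it strictly increases her utility.
An assignment is an \emph{equilibrium} if it admits no improving jump.
A game \emph{converges} if every sequence of improving jumps is finite; equivalently, it has a generalized ordinal potential
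\citep{MS96}. When $k=2$, we call the types \emph{red} and \emph{blue}, and we give each occupied node the color of its occupant.

\section{Existence of Equilibria}\label{sec:existence}
We begin with a short positive result. The first case of its proof uses an idea that \citet{FLMS23} applied to
single-peaked utilities: put one type and all empty nodes inside an independent set.

\begin{theorem}\label{thm:bipartite}
Every $2$-typed game on a bipartite topology has an equilibrium, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the sides of the topology. Suppose first that some type has at least as many agents as some side has nodes;
say that there are at least $|X|$ red agents. Fill $X$ with red agents and place everyone else in $Y$.
Every blue agent has utility $1$. No empty node has a blue neighbor, so no red agent can gain by jumping.

Otherwise, place the red agents in $X$ and the blue agents in $Y$. As long as some isolated agent can jump to a node on her own
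side where she would have a neighbor, let her do so. Nobody loses a neighbor in such a jump, so the number of isolated
agents decreases, and the process ends within $n$ steps. At that point every agent who is not isolated has utility $1$.
An isolated agent would remain isolated at any empty node on her own side, and could only meet her own type
at an empty node on the other side. Hence the assignment is an equilibrium.
\end{proof}

For our negative results, we need two lemmas about $2$-typed games with one empty node and minimum degree at least $2$.
In such a game every node has an occupied neighbor. Given an assignment, let $\varphi(v)$ be the fraction of blue nodes among
the occupied neighbors of a node $v$. A red agent at $v$ has utility $\varphi(v)$, and a blue agent at $v$ has utility
$1-\varphi(v)$. We denote the empty node by $z$ and write $\rho=\varphi(z)$.

\begin{lemma}\label{lem:threshold}
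Every equilibrium of such a game has the following properties.
\begin{itemize}
\item[(a)] Each node $v$ with $\varphi(v)>\rho$ is red, and each node $v$ with $\varphi(v)<\rho$ is blue.
\item[(b)] If a red node and a blue node have the same neighborhood, then they are not adjacent to $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ have degree $d$ and $\beta$ blue neighbors, so that $\rho=\beta/d$. A red agent who jumps from $v$ to $z$ obtains
$\beta/(d-1)$ if $v$ is adjacent to $z$, and $\beta/d$ otherwise. Thus $\varphi(v)\ge\rho$ for every red node $v$,
and the inequality is strict if $v$ is adjacent to $z$ and $\beta>0$. Symmetrically, $\varphi(v)\le\rho$ for every blue node $v$.
As $\varphi(z)=\rho$, this proves~(a).

If a red node $v$ and a blue node $v'$ are both adjacent to $z$, then $\beta>0$, and so $\varphi(v)>\rho\ge\varphi(v')$.
Hence their neighborhoods differ, which proves~(b).
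\end{proof}

\begin{lemma}\label{lem:coprime}
In such a game, let $A$ be a set of nodes that all have the same neighborhood $N_A$, and let $C$ be a set of nodes that all have
the same neighborhood $N_C$. Suppose that $A\subseteq N_C$, and that $|N_A|$ and $|N_C|$ are coprime.
Then in every equilibrium at least one of $A$ and $C$ does not contain both colors.
\end{lemma}

\begin{proof}
Suppose that each set contains both colors. The function $\varphi$ is constant on each of them, so by
Lemma~\ref{lem:threshold}(a) it equals $\rho$ on $A\cup C$. By Lemma~\ref{lem:threshold}(b), the sets $N_A$ and $N_C$ are fully occupied.
Hence $\rho|N_A|$ and $\rho|N_C|$ are integers, and by coprimality so is $\rho$.
But $N_C\supseteq A$ contains both colors, so $0<\rho<1$, a contradiction.
\end{proof}

We can now show that adding three edges to a bipartite topology can destroy all equilibria.

\begin{theorem}\label{thm:nonexistence}
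There is a game with $12$ red agents, $12$ blue agents and one empty node that has no equilibrium.
Its topology becomes bipartite after three edges are deleted.
\end{theorem}

\begin{proof}
The topology consists of a set $U$ of $12$ nodes, a set $C$ of $9$ nodes, and a path $x_1x_2x_3x_4$.
Let $D=C\cup\{x_2,x_3\}$, and fix a set $P\subset U$ of three nodes.
Every node of $D$ is adjacent to all of $U$, and each of $x_1$ and $x_4$ is adjacent to all of $P$.
There are no other edges, so deleting the three edges of the path leaves a bipartite graph.

Assume that there is an equilibrium. The nodes of $U\setminus P$ have neighborhood $D$, of size $11$, and the nodes
of $C$ have neighborhood $U$, of size $12$. By Lemma~\ref{lem:coprime}, after possibly exchanging the names of the colors,
either $U\setminus P$ has no blue node or $C$ has no red node. In the latter case $C$ has at least eight blue nodes.
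So in both cases $U$ has at most four blue nodes. It follows that at least eight blue agents are outside $U$,
and at least six of them are in $D$. Therefore
$$
\varphi\ge\tfrac{6}{11}\text{ on }U\setminus P,\qquad
\varphi\ge\tfrac{8}{13}\text{ on }P,\qquad
\varphi\le\tfrac{4}{11}\text{ on }C,\qquad
\varphi\le\tfrac{6}{13}\text{ on }\{x_2,x_3\}.
$$
In particular, $\varphi>\frac12$ on $U$ and $\varphi<\frac12$ on $D$.

Suppose that $\rho>\frac12$. By Lemma~\ref{lem:threshold}(a), all $11$ nodes of $D$ are blue, so only one blue agent is elsewhere.
By symmetry we may assume that $x_1$ is not blue, and hence $\rho\le\varphi(x_1)$.
At most one node of $P$ is blue and at most one is empty, so $x_1$ has a red neighbor, and $\varphi(x_1)\le\frac34$.
Every node of $U$ now satisfies $\varphi\ge\frac{11}{13}>\frac34\ge\rho$ and is therefore red.
But then $\varphi(x_1)=\frac14<\rho$, a contradiction.

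Thus $\rho\le\frac12$, and Lemma~\ref{lem:threshold}(a) shows that $U$ holds all $12$ red agents.
Every node outside $U$ other than $z$ is blue. Up to reversing the path, there are three possibilities.
\begin{description}
\item[The empty node is in $C$.] The agent at $x_2$ has a blue neighbor, and she obtains utility $1$ by jumping to $z$.
\item[Node $x_1$ is empty.] The agent at $x_2$ has a blue neighbor at $x_3$. After jumping to $x_1$ she is adjacent only to
the red agents in $P$, and obtains utility $1$.
\item[Node $x_2$ is empty.] The agent at $x_4$ increases her utility from $\frac34$ to $\frac{12}{14}$ by jumping to $x_2$.
\end{description}
In each case there is an improving jump, so the game has no equilibrium.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}
Next, we show that games with an equilibrium are hard to recognize, already in the most restricted setting as far as
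the numbers of types and empty nodes are concerned.

\begin{theorem}\label{thm:hardness}
It is {\em NP}-complete to decide whether a diversity-seeking jump game without stubborn agents has an equilibrium.
This holds even if there are two types of equal size and exactly one empty node.
\end{theorem}

Membership in NP is clear, as we can test all jumps from a given assignment.
For hardness, we reduce from {\sc Vertex Cover}, which is NP-complete \citep{K72}: given a graph $H$ with $h$ nodes and
an integer $t$, decide whether some set of at most $t$ nodes meets every edge of $H$. We may assume that $0\le t<h$. Set
$$
g=2h+2,\qquad c=2(h-t),\qquad p=2g+2,\qquad q=gp,
$$
and let $m$ be the least integer that is at least $2gq$ and is coprime to $c$. Then $m=O(h^3)$. The game is defined as follows.
\begin{itemize}
\item The node set is the disjoint union of two sets $U$ and $W$. We have $|U|=m$, and we fix subsets
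$P\subset Q\subset U$ with $|P|=p$ and $|Q|=q$. There are no edges inside $U$.
\item The subgraph induced by $W$ is the disjoint union of a copy of $H$, a star with center $y$ and $h+1$ leaves,
and an independent set $C$ of $m-c-1$ nodes. Hence $|W\setminus C|=g$ and $|W|=m+2t+1$.
\item Each node of $C\cup\{y\}$ is adjacent to all of $U$, each node of $H$ is adjacent to all of $Q$, and
each leaf of the star is adjacent to all of $P$. There are no other edges between $U$ and $W$.
\item There are $m+t$ red agents and $m+t$ blue agents.
\end{itemize}
The topology is connected, its minimum degree is at least $2$, and exactly one node is empty.
We keep the notation $\varphi$, $z$ and $\rho$ of Section~\ref{sec:existence}.
Since $(h+1)(q+h)<gq\le m$ and $h(p+1)<gp=q$, the parameters satisfy
\begin{equation}\label{eq:scales}
\frac{h+1}{m}<\frac{1}{q+h}
\qquad\text{and}\qquad
\frac{h}{q}<\frac{1}{p+1}.
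\end{equation}
We first show that the agents in $U$ behave as if they were stubborn, and then establish the two directions of the reduction.

\begin{lemma}\label{lem:anchor}
In every equilibrium, all nodes of $U$ are occupied by agents of the same type.
\end{lemma}

\begin{proof}
The nodes of $U\setminus Q$ have neighborhood $C\cup\{y\}$, of size $m-c$, and the nodes of $C$ have neighborhood $U$, of size $m$.
These sizes are coprime. By Lemma~\ref{lem:coprime}, we may name the colors so that either $U\setminus Q$ has no blue node
or $C$ has no red node. If $C$ has no red node, then the number of blue agents outside $C$ is at most
\begin{equation}\label{eq:surplus}
(m+t)-(|C|-1)=2h-t+2\le g.
\end{equation}
In both cases, then, $U$ has at most $q$ blue nodes, and so $C$ has at least $m+t-q-g\ge m-2q$ blue nodes.
Each node of $U$ is adjacent to all of $C$ and has degree at most $|W|\le m+q$. Using $m\ge 8q$, we obtain
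$$
\varphi\ge\frac{m-2q}{m+q}>\frac12\quad\text{on }U,
\qquad
\varphi\le\frac{q}{m-1}<\frac12\quad\text{on }C.
$$

Suppose that $\rho>\frac12$. By Lemma~\ref{lem:threshold}(a), all nodes of $C$ are blue, so by~\eqref{eq:surplus} there are
at most $g$ blue agents outside $C$. A node of $W$ has no neighbor in $C$, and it has at least $p-1>2g$ occupied neighbors.
Hence $\varphi<\frac12$ on $W$, and all nodes of $W$ are blue. This is impossible because $|W|>m+t$.
Thus $\rho\le\frac12$, and by Lemma~\ref{lem:threshold}(a) all nodes of $U$ are red.
\end{proof}

\begin{lemma}\label{lem:no}
If the game has an equilibrium, then $H$ has a vertex cover of size at most $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anchor}, we may assume that all nodes of $U$ are red. Then exactly $t+1$ nodes of $W$ are not blue,
namely $t$ red nodes and $z$.

Suppose that $y$ is blue. The star has $h+1>t+1$ leaves, so some leaf is blue. This leaf satisfies $\varphi=\frac{1}{p+1}$,
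and hence $\rho\ge\frac1{p+1}$ by Lemma~\ref{lem:threshold}(a). On the other hand, $\varphi=0$ on $C$, and
$\varphi\le\frac hq<\frac1{p+1}$ on $H$ by~\eqref{eq:scales}. So $z$ must be a leaf.
The agent at $y$ has a blue neighbor, whereas after jumping to $z$ she is adjacent only to the red agents in $P$.
This jump is improving, a contradiction.

Therefore $y$ is red or empty, and Lemma~\ref{lem:threshold}(a) gives $\rho\le\varphi(y)\le\frac{h+1}{m}$.
If both endpoints of an edge of $H$ were blue, each of them would satisfy $\varphi\ge\frac1{q+h}>\rho$ by~\eqref{eq:scales},
contrary to Lemma~\ref{lem:threshold}(a). Hence the nodes of $H$ that are not blue form a vertex cover.
As $y$ is not blue either, there are at most $t$ of them.
\end{proof}

\begin{lemma}\label{lem:yes}
If $H$ has a vertex cover of size at most $t$, then the game has an equilibrium.
\end{lemma}

\begin{proof}
Let $S$ be a minimum vertex cover of $H$. In each of the two assignments below, $U\cup S$ is red and $y$ is not blue.
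So no two blue agents are neighbors, every blue agent has utility $1$, and we only need to consider jumps by red agents.
\begin{description}
\item[Case $|S|<t$.] Place the red agents on $U\cup S\cup\{y\}$ and on $t-1-|S|$ nodes of $C$.
Leave another node of $C$ empty, and place the blue agents on the remaining nodes.
The empty node has only red neighbors, so no red agent gains by jumping.
\item[Case $|S|=t$.] Place the red agents on $U\cup S$, leave $y$ empty, and place the blue agents on the remaining nodes.
A red agent who jumps to $y$ obtains at most $\frac{h+1}{m}$. By the minimality of $S$, each agent in $S$ has a blue neighbor in $H$,
and hence has utility at least $\frac1{q+h}$. Each agent in $U$ has utility at least $|C|/|W|>\frac12$.
By~\eqref{eq:scales}, none of them gains by jumping.
\end{description}
In both cases the assignment is an equilibrium.
\end{proof}

Lemmas~\ref{lem:no} and~\ref{lem:yes} prove Theorem~\ref{thm:hardness}.
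No agent is ever isolated in our two constructions, and the definition of an equilibrium only compares utilities.
Consequently, Theorems~\ref{thm:nonexistence} and~\ref{thm:hardness} remain valid for every utility that is strictly increasing
in the fraction of different-type neighbors, regardless of the value given to isolated agents.

\section{Convergence on Regular Topologies}\label{sec:regular}
The games constructed so far have nodes of very different degrees. If all degrees are equal, then a small number of empty nodes
guarantees convergence, and hence the existence of an equilibrium. The following theorem gives the exact boundary.

\begin{theorem}\label{thm:regular}
Among $k$-typed games with $e$ empty nodes on regular topologies, where $\delta$ denotes the degree,
\begin{itemize}
\item every game with $e\le2$ converges within $O(|E|)$ improving jumps;
\item every game with $e=3$ and $k=2$ converges within $O(\delta^2|E|)$ improving jumps;
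\item for each other pair $(k,e)$, some game does not converge.
\end{itemize}
\end{theorem}

The first two statements share a common step. Given an assignment, let $\Phi$ be the number of edges between agents of
different types minus the number of edges between agents of the same type. Up to an affine change, this is the potential of
\citet{CLM18}, \citet{EGISV19} and \citet{NSV25} with weight $\frac12$ on the edges that have an empty endpoint.
Define the \emph{surplus} of an agent to be her number of different-type neighbors minus her number of same-type neighbors.
An agent with $d\ge1$ neighbors and surplus $\sigma$ has utility $\frac12+\frac{\sigma}{2d}$, and
$\sigma\equiv d\pmod 2$.

Consider an improving jump from a node $v$ to a node $z$. Let $(d,\sigma)$ and $(d',\sigma')$ be the jumping agent's number of
neighbors and surplus before and after the jump. The jump changes $\Phi$ by exactly $\sigma'-\sigma$.
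Let $\varepsilon=1$ if $v$ and $z$ are adjacent, and $\varepsilon=0$ otherwise. Among the $e-1$ nodes that are empty
both before and after the jump, let $\gamma$ be the number adjacent to $v$, and $\gamma'$ the number adjacent to $z$.
By regularity,
\begin{equation}\label{eq:degrees}
d=\delta-\varepsilon-\gamma,\qquad d'=\delta-\varepsilon-\gamma'.
\end{equation}

\begin{lemma}\label{lem:ties}
If $e\le3$, then every improving jump satisfies $\sigma'\ge\sigma$. If $\sigma'=\sigma$, then $e=3$ and one of the following holds:
\begin{itemize}
\item[(i)] $(\gamma,\gamma')=(2,0)$, and either $\sigma\le-1$ or $d=0$;
\item[(ii)] $(\gamma,\gamma')=(0,2)$, $\sigma\ge1$, and $d'\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:degrees}, we have $|d'-d|\le e-1\le2$. After the jump the agent has a different-type neighbor,
so $d'\ge1$ and $\sigma'\ge2-d'$. If $d=0$, then $\sigma=0$ and $d'\le2$. Hence $\sigma'\ge\sigma$, and equality
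requires $d'=2$, which gives~(i).

Now let $d\ge1$. Since the jump is improving, $\sigma'/d'>\sigma/d$. As $|\sigma|\le d$, this implies
$$
\sigma'-\sigma>\frac{\sigma}{d}\,(d'-d)\ge-|d'-d|.
$$
The integers $\sigma'-\sigma$ and $|d'-d|$ have the same parity, so $\sigma'-\sigma\ge2-|d'-d|\ge0$.
If $\sigma'=\sigma$, then $|d'-d|=2$ and $\sigma(d'-d)<0$. The case $d'=d+2$ gives~(i), and the case $d'=d-2$ gives~(ii).
Both require $e=3$.
\end{proof}

Since $\Phi$ is an integer with $|\Phi|\le|E|$, Lemma~\ref{lem:ties} proves the first statement of Theorem~\ref{thm:regular}.
For the second, it remains to bound the number of consecutive jumps that leave $\Phi$ unchanged.

\begin{lemma}\label{lem:quadratic}
If $e=3$ and $k=2$, then every sequence of improving jumps along which $\Phi$ is constant has length $O(\delta^2)$.
\end{lemma}

\begin{proof}
Let $\mu\in\{0,1,2,3\}$ be the number of edges between empty nodes. A jump of kind~(i) increases $\mu$ by $2$, and a jump of
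kind~(ii) decreases it by $2$. If $\delta\le2$, then~\eqref{eq:degrees} rules out kind~(ii), and we are done. So let $\delta\ge3$.

Give blue agents the sign $+1$ and red agents the sign $-1$. For a node $u$, let $f(u)$ be the sum of the signs of the agents
adjacent to $u$. Let $f_1,f_2,f_3$ be the values of $f$ at the three empty nodes, and define
$$
\Psi=f_1^2+f_2^2+f_3^2-2(f_1f_2+f_1f_3+f_2f_3)-\mu.
$$
This integer does not depend on the order of the empty nodes, and $|\Psi|\le9\delta^2+3$.
It suffices to show that $\Psi$ increases with each improving jump that satisfies $\sigma'=\sigma$.

Let the jumping agent have sign $s$. Let $f_1$ and $f_2$ refer to the two nodes that stay empty, so that $f_3$ refers
to $z$ before the jump and to $v$ after it. We have $f(v)=-s\sigma$ before the jump and $f(z)=-s\sigma'$ after it.
The agent herself contributes $s\varepsilon$ to $f(z)$ before the jump, and $s\varepsilon$ to $f(v)$ after it.
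Since $\sigma'=\sigma$, we get
$$
f_3=s(\varepsilon-\sigma)\quad\text{both before and after the jump.}
$$
Now write $\Psi=(f_1-f_2)^2+f_3^2-2f_3(f_1+f_2)-\mu$, and consider the two kinds of jumps.
\begin{description}
\item[Kind (i).] Both $f_1$ and $f_2$ change by $-s$, so $\Psi$ changes by $4sf_3-2=4(\varepsilon-\sigma)-2$.
If $\sigma\le-1$, this is positive. Otherwise $d=0$, so $\sigma=0$, and~\eqref{eq:degrees} gives $\varepsilon=\delta-2\ge1$.
The change is again positive.
\item[Kind (ii).] Both $f_1$ and $f_2$ change by $s$, so $\Psi$ changes by $-4sf_3+2=4(\sigma-\varepsilon)+2$.
This is positive because $\sigma\ge1\ge\varepsilon$.
\end{description}
Hence $\Psi$ increases in both cases.
\end{proof}

The last statement of Theorem~\ref{thm:regular} follows from a single construction.
That cycles can occur with four or more empty nodes was already shown by \citet{NSV25}; the case $e=3$ is new.

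\begin{lemma}\label{lem:cycle}
If $k\ge3$ and $e\ge3$, or if $k=2$ and $e\ge4$, then some $k$-typed game with $e$ empty nodes on a regular topology does not converge.
\end{lemma}

\begin{proof}
Number the types from $0$. If $k\ge3$, let $r=3$ and $\kappa(i)=i\bmod3$. If $k=2$, let $r=4$ and $\kappa(i)=i\bmod2$.
In both cases $e\ge r$, and for all integers $i$ we have $\kappa(i+r)=\kappa(i)\ne\kappa(i+1)$.

Take nodes $x_i$ and $x'_i$, with indices modulo $3r$. Join $x_i$ to $x'_i$ for every $i$. Also, join $x_i$ to $x_j$ and $x'_i$ to $x'_j$
whenever $j-i\in\{r+1,\dots,2r-1\}$ modulo $3r$. This graph is $r$-regular, and it is connected because $r+1$ is coprime to $3r$.
We can enlarge it as follows: choose an edge $\{u,u'\}$ that is not incident to any $x_i$, delete it, add a copy of $K_{r+1}$ with one edge
$\{w,w'\}$ removed, and add the edges $\{u,w\}$ and $\{u',w'\}$. This keeps the graph connected and $r$-regular.
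Repeat until at least $e+k$ nodes have been added. Leave $e-r$ of the added nodes empty, and fill the others so that all $k$ types appear.
Place an agent of type $\kappa(i)$ on each $x'_i$. None of these agents will move.

We say that an assignment is in \emph{phase $\tau$} if, in addition,
\begin{itemize}
\item $x_i$ is empty for $\tau\le i<\tau+r$;
\item $x_i$ holds an agent of type $\kappa(i+1)$ for $\tau+r\le i<\tau+2r$;
\item $x_i$ holds an agent of type $\kappa(i)$ for $\tau+2r\le i<\tau+3r$.
\end{itemize}
In phase $\tau$, the agent at $x_{\tau+2r}$ has type $\kappa(\tau)$. Her node is adjacent to the empty nodes
$x_{\tau+1},\dots,x_{\tau+r-1}$ and to $x'_{\tau+2r}$, which holds her own type, so her utility is $0$.
She improves by jumping to $x_\tau$, because the adjacent node $x_{\tau+2r-2}$ holds an agent of type $\kappa(\tau-1)\ne\kappa(\tau)$.

Next, the agent at $x_{\tau+r}$ has type $\kappa(\tau+1)$, as does her neighbor at $x_{\tau+2r+1}$, so her utility is below $1$.
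She improves by jumping to the vacated node $x_{\tau+2r}$, where her only neighbor has type $\kappa(\tau)$ and her utility is $1$.

After these two jumps the assignment is in phase $\tau+1$. Repeating them yields an infinite sequence of improving jumps.
\end{proof}

\section{Conclusions}\label{sec:conclusion}
We have shown that stubborn agents are not the source of instability in diversity-seeking jump games:
two types of strategic agents and one empty node already suffice for equilibria to disappear, and for the existence problem
to be NP-complete. We have also identified exactly which numbers of types and empty nodes guarantee convergence on regular graphs.

Our non-existence and hardness results concern two types, and we do not know whether they hold for each fixed $k\ge3$.
Simply adding agents of further types does not preserve our proof, because the argument of Lemma~\ref{lem:coprime} needs the
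red and blue fractions around a node to sum to one. It is also open whether Theorem~\ref{thm:bipartite} extends to more types,
as it does for trees \citep{NSV25}, and whether equilibria exist on all regular graphs, including those on which improving jumps can cycle.

\end{document}
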